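\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\bC{{\mathbf C}}
\def\bN{{\mathbf N}}
\def\bP{{\mathbf P}}
\def\bZ{{\mathbf Z}}
\def\cI{{\mathcal I}}
\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}
\def\fm{{\mathfrak m}}
\def\Gr{{\rm Gr}}
\def\cl{{\rm cl}}
\def\tr{{\rm tr}}
\def\reg{{\rm reg}\,}
\def\wt{{\rm wt}\,}
\def\ep{\varepsilon}
\def\sect#1{\bigskip\bigskip\centerline{\bf #1}\nobreak\medskip}
\def\para#1{\medskip\noindent{\bf #1}}
\def\pf{\medskip\noindent{\it Proof.} }

\begin{document}
\title[Wotzlaw's conjecture]
{On Wotzlaw's conjecture for hypersurfaces\\ with ordinary double points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Wotzlaw conjectured a formula for the graded quotients of the Hodge
filtration on the complement of a nodal hypersurface of degree $d$ in
$\bP^n$, in terms of the powers of the ideal of the nodes.
We prove the version with symbolic powers without any extra hypothesis.
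We then show that the original conjecture holds for all nodal
hypersurfaces in $\bP^n$ if and only if $n\le 4$.
More precisely, we decide it for every pair $(n,d)$ with $n\ne 6,8$,
and for all but 26 of the remaining pairs.
\end{abstract}
\maketitle

\sect{Introduction}

\noindent
Let $Y\subset X=\bP^n$ $(n\ge 2)$ be a hypersurface with equation
$f\in R=\bC[x_0,\dots,x_n]$ of degree $d\ge 3$. We assume that $Y$ is
{\it nodal}, that is, its singular locus $\Sigma$ is non-empty and
consists of ordinary double points.
Let $F$ be the Hodge filtration on the cohomology of $U=X\setminus Y$.
Write $J\subset R$ for the ideal generated by the derivatives
$f_j=\partial_jf$, and $I\subset R$, $\cI\subset\cO_X$ for the reduced
ideals of $\Sigma$. The symbolic powers of $I$ are
$I^{(i)}=\bigoplus_k\Gamma(X,\cI^i(k))$, and $I^i=I^{(i)}=R$ for
$i\le 0$. Put $m=[n/2]$ and $q=n-p$.
As an extension of Griffiths' theorem [Gri], Wotzlaw [Wo, 6.5] proposed

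\para{Conjecture 1.}
$\Gr_F^pH^n(U,\bC)=(I^{q-m+1}/I^{q-m}J)_{(q+1)d-n-1}$.

\medskip\noindent
Dimca, Saito and Wotzlaw [DSW] introduced the following variant, which
is stated as a conjecture in [DS].

\para{Conjecture 2.}
$\Gr_F^pH^n(U,\bC)=(I^{(q-m+1)}/I^{(q-m)}J)_{(q+1)d-n-1}$.

\medskip
Both formulas hold for $q\le m$ by [DSW, Thm.~2.2]. For $q>m$, that
paper proves Conjecture~2 when certain jets at the nodes impose
independent conditions, and Conjecture~1 when the nodes are linearly
independent points. Dimca and Saito [DS, Thm.~8] later obtained
Conjecture~2 unless $n$ is odd and $m<q<m+[d/2]$. This left it open for
$d\ge 4$ and every odd $n$, in particular for surfaces.
Conjecture~1 was also left open there.

Put $\omega=\sum_j(-1)^jx_j\,dx_0\wedge\cdots\widehat{dx_j}\cdots\wedge
dx_n$. For $g\in I^{(q-m+1)}_{(q+1)d-n-1}$, the form $g\omega/f^{q+1}$
has a class $\cl(g)\in\Gr_F^pH^n(U,\bC)$, see (2.1).
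Our first result is

\para{Theorem 1.} {\it
Conjecture~$2$ is true. If $q\ne m+1$, the isomorphism is induced by
$\cl$. If $q=m+1$, it is induced by
$$g\mapsto\cl\bigl(g-\tfrac{1}{2q}\,f\,\tr(g)\bigr),$$
where $\tr(g)\in R_{qd-n-1}$ is any form whose value at each node is
the trace of the Hessian of $g$ with respect to the Hessian of $f$.}

\medskip
The correction term cannot be dropped, see (2.4). Under these
isomorphisms the Kodaira--Spencer map is a multiplication, see (2.3).
For the ordinary powers the answer depends on the dimension.

\para{Theorem 2.} {\it
Conjecture~$1$ is true if $n\le 4$, and also if $d=3$ and $n\le 6$.}

\para{Theorem 3.} {\it
Let $(n,d)$ be a pair which is not covered by Theorem~$2$, and which is
neither $(8,4)$ nor $(6,d)$ with $4\le d\le 28$. Then there are a nodal
hypersurface of degree $d$ in $\bP^n$ and an integer $q$ for which the
right-hand side of Conjecture~$1$ has strictly smaller dimension than
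the left-hand side.}

\para{Corollary 1.} {\it
Conjecture~$1$ holds for all nodal hypersurfaces in $\bP^n$ if and only
if $n\le 4$.}

\medskip
The simplest counterexample in $\bP^5$ is a quartic with 90 nodes,
obtained by adding the square of a quadric to the equation of the
Burkhardt quartic. We do not know the answer for the 26 pairs excluded
in Theorem~3. A proof of Conjecture~1 for one of them would show that
Varchenko's bound [Va] for the number of nodes is not attained for that
pair, see (4.2).

The main tool is a duality between $I^{(i)}/I^{(i-1)}J$ and $R/J$,
see (1.3). Its proof uses the bound of [DiSt], [Di], [DS] for the
syzygies of $J$. It is related to the perfect pairing
$I/J\times I/J\to I^2/IJ$ from the theory of residual intersections,
which goes back to van Straten, see [EU]. Kim and Tenie [KT] have
recently applied the latter pairing to nodal hypersurfaces.

Section~1 establishes the duality. Theorems~1 and 2 are proved in
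Sections~2 and 3. The counterexamples are constructed in Section~4 for
$n$ odd, and in Section~5 for $n$ even.

\sect{1. Duality for symbolic powers}

\para{1.1.~Notation and known results.}
Put
$$N=(n+1)(d-2),\qquad \rho=[n(d-2)/2],$$
$$\rho_i=\rho+(i-1)(d-1),\qquad k_i=(m+i)d-n-1.$$
For $i=q-m+1$, the degree occurring in the conjectures is $k_i$, and
$N-k_i=pd-n-1$. Since $d\ge 3$, we have $N\ge\rho_2$ and
$$k_i-\rho_i=(m+1)d-[nd/2]+i-2>0\quad\text{for }i\ge 1.$$
Define $\gamma_k$ by $\sum_k\gamma_kt^k=(1+t+\dots+t^{d-2})^{n+1}$.

By [DS, Thm.~9], the Koszul complex of $f_0,\dots,f_n$ is a resolution
of $R/J$ in the degrees $k<nd/2+d-n-1$. Hence
$$\dim(R/J)_k=\gamma_k\quad\text{for }k<nd/2+d-n-1.\leqno(1.1.1)$$
The same theorem, combined with [DS, (0.6)], gives
$$H^1(X,\cI(k))=0,\ \text{ i.e. }\dim(R/I)_k=|\Sigma|,\quad
\text{for }k\ge\rho.\leqno(1.1.2)$$

\para{1.2.~Lemma.} {\it
Let $i\ge 1$. Then $H^1(X,\cI^i(k))=0$ for $k\ge\rho_i$. Consequently
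$\reg I^{(i)}\le\rho_i+1$, and $I^{(i)}$ is generated in degrees
$\le\rho_i+1$.}

\pf
We must show that $R_k\to\bigoplus_{y\in\Sigma}\cO_{X,y}/\fm_y^i$ is
onto. Fix $y\in\Sigma$ and $0\le a<i$. By (1.1.2) there is a form $g$
of degree $k-a(d-1)$ vanishing on $\Sigma\setminus\{y\}$ but not at $y$.
The $f_j$ generate $\fm_y$. So the products of $g$ with $a$ of the
$f_j$ span $\fm_y^a/\fm_y^{a+1}$, and they vanish to order $>a$ at the
other nodes. This gives the surjectivity (compare [DSW, 2.6]).
The rest follows since $H^b(X,\cI^i(k))=H^b(X,\cO_X(k))$ for $b\ge 2$.

\para{1.3.~Proposition.} {\it
The space $(I^{(2)}/IJ)_N$ has dimension one. For $i\ge 2$ and
$k\ge\rho_i$, multiplication gives a perfect pairing}
$$(I^{(i)}/I^{(i-1)}J)_k\times(R/J)_{N-k}\to(I^{(2)}/IJ)_N.$$

\pf
The Koszul complex of $f_0,\dots,f_n$ on $X$ has a subcomplex
$\cK^{(i)}$ with terms
$$\cK^{(i)}_j=\cI^{i-j}(-j(d-1))\otimes\textstyle\bigwedge^j\bC^{n+1}
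\qquad(0\le j\le n+1).$$
We claim that it is exact for $i\ge 2$. This is clear outside $\Sigma$.
At a node $y$, a change of basis of $\cO_{X,y}^{n+1}$ turns
$(f_0,\dots,f_n)$ into $(0,z_1,\dots,z_n)$, where the $z_j$ are local
coordinates. The stalk is then $L^{(i)}\oplus L^{(i-1)}[1]$, where
$L^{(a)}_j=\fm_y^{a-j}\otimes\bigwedge^j\bC^n$. The completion of
$L^{(a)}$ is the product of the homogeneous components of degree
$\ge a$ of the Koszul complex of $z_1,\dots,z_n$ over $\bC[z]$.
It is exact for $a\ge 1$, and the claim follows.

Thus the spectral sequence $E_1^{-j,b}=H^b(X,\cK_j^{(i)}(k))$ converges
to zero. By Lemma~(1.2), only the rows $b=0$ and $b=n$ can be nonzero.
So $d_{n+1}:E_2^{-n-1,n}\to E_2^{0,0}$ is defined and bijective.
By Serre duality it is an isomorphism
$$\delta_{i,k}:(R/J)_{N-k}^{\vee}\to(I^{(i)}/I^{(i-1)}J)_k.$$
The case $(i,k)=(2,N)$ is the first assertion. Multiplication by
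$h\in R_{N-k}$ is a morphism $\cK^{(i)}(k)\to\cK^{(2)}(N)$.
By functoriality we get $h\,\delta_{i,k}(\xi)=\xi(h)\,\delta_{2,N}(1)$,
which proves the second assertion.

\para{1.4.~Corollary.} {\it
Let $i\ge 2$ and $k\ge\rho_i$.

{\rm(i)} We have $(I^{(i)}\cap IJ)_k=(I^{(i-1)}J)_k$.

{\rm(ii)} If $h\,(I^i)_k\subset IJ$ for some $h\in R_{N-k}\setminus J$,
then $(I^{(i)}/I^i)_k\ne 0$.}

\pf
An element of $(I^{(i)}\cap IJ)_k$ pairs to zero with $R_{N-k}$,
whence (i). In (ii), there is $g\in I^{(i)}_k$ with $gh\notin IJ$,
and then $g\notin I^i$.

\sect{2. Proof of Theorem 1}

\para{2.1.~A presentation of $\Gr_F^p$.}
By [DSW, Thm.~2.2] we may assume $i:=q-m+1\ge 2$. Put $k=k_i$.
We use three facts from [DSW, (1.5.1), (2.1.1), (3.4.2)]; see also
[DS, (1.8.1)]. First, the Hodge filtration of $\cO_X(*Y)$ is
$F_j=\cI^{j-m+1}\cO_X((j+1)Y)$ for $j\ge 0$. Second,
$$\Gr_F^pH^n(U,\bC)=\frac{\Gamma(X,F_q\otimes\Omega^n_X)}
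{\Gamma(X,F_{q-1}\otimes\Omega_X^n)+
d\,\Gamma(X,F_{q-1}\otimes\Omega_X^{n-1})}.$$
Third, for $q>m$ this space has dimension $\gamma_{pd-n-1}$, as in the
smooth case. Hence (1.1.1) and (1.3) give
$$\dim\Gr_F^pH^n(U,\bC)=\dim(R/J)_{N-k}=\dim(I^{(i)}/I^{(i-1)}J)_k.
\leqno(2.1.1)$$

We have $F_{q-1}\otimes\Omega_X^{n-1}=\cI^{i-1}\otimes T_X(k_{i-1})$,
and $H^1(X,\cI^{i-1}(k_{i-1}))=0$ by (1.2). By the Euler sequence,
every section of this sheaf comes from a vector field
$\sum_ja_j\partial_j$ with $a_j\in I^{(i-1)}_{k-d+1}$.
Differentiating, we find that $\cl:I^{(i)}_k\to\Gr_F^pH^n(U,\bC)$ is
surjective with kernel
$$W=fI^{(i-1)}_{k-d}+\bigl\{\textstyle\sum_j(qa_jf_j-f\partial_ja_j)
\bigm|a_j\in I^{(i-1)}_{k-d+1}\bigr\}.$$
(Compare [DSW, (4.3.1)] and [KT, Prop.~2.1].)

\para{2.2.~Proof of Theorem 1.}
Assume $i\ge 3$. Since $f\in I^{(2)}\cap J$, we have
$fI^{(i-2)}\subset I^{(i)}\cap IJ$. So (1.4)(i) gives
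$$fI^{(i-2)}_{k-d}\subset I^{(i-1)}J.\leqno(2.2.1)$$
As $\partial_jI^{(i-1)}\subset I^{(i-2)}$, it follows that
$W\subset(I^{(i-1)}J)_k$. Equality holds by (2.1.1).

Assume $i=2$, so that $q=m+1$. Let $y\in\bC^{n+1}$ represent a node,
and let $g\in I^{(2)}_k$. The Hessians $H_f$, $H_g$ at $y$ are bilinear
forms on $\bC^{n+1}/\bC y$, and $H_f$ is nondegenerate. The trace of
$H_f^{-1}H_g$ is homogeneous of degree $k-d=k_1$ in $y$. By (1.1.2)
these traces are the values of a form $\tr(g)\in R_{k-d}$, which is
unique modulo $I$. For $b\in R_{k-d}$ and $a_j\in I_{k-d+1}$ we have
$$\tr(fb)\equiv nb,\qquad
\tr\bigl(\textstyle\sum_ja_jf_j\bigr)\equiv 2\sum_j\partial_ja_j
\pmod I.\leqno(2.2.2)$$
The first formula is clear. For the second, the Hessian of
$\sum_ja_jf_j$ at $y$ is ${}^t\!AH_f+H_fA$ with $A=(\partial_la_j(y))$.
Since $Ay=0$, the matrix $A$ has the same trace on $\bC^{n+1}/\bC y$ as
on $\bC^{n+1}$.

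By the first formula, $g\mapsto f\,\tr(g)/n$ is a projector of
$(I^{(2)}/fI)_k$. Since $2q\ne n$, the map $\Phi(g)=g-f\,\tr(g)/2q$ is
an automorphism of this space. By the second formula, $\Phi$ carries
$(IJ/fI)_k$ onto $W/(fI)_k$. This proves Theorem~1.

\medskip
We can now remove the hypotheses of [DSW, Cor.~4.5].

\para{2.3.~Corollary.} {\it
Consider an equisingular family of nodal hypersurfaces over a smooth
base, and a vector field $\theta$ on the base. Under the isomorphisms
of Theorem~$1$, the map $\Gr_F\nabla_\theta:\Gr_F^{p+1}\to\Gr_F^p$ is
the multiplication by $-q\,\theta f$.}

\pf
The case $q\le m$ is in loc.~cit. Let $i\ge 2$. By (1.2), the spaces
$I^{(i-1)}_{k_{i-1}}$ form a vector bundle on the base. For a local
section $g$, the image of $\cl(g)$ is $\cl(f\,\theta g-qg\,\theta f)$,
where $\theta f\in I$ and $\theta g\in I^{(i-2)}$.

If $i\ge 3$, then $\cl(f\,\theta g)=0$ by (2.2.1). If $i=3$, replacing
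$g$ by $\Phi(g)$ changes $g\,\theta f$ by an element of $fI$, whose
class also vanishes by (2.2.1).
If $i=2$, let $v$ be the derivative of $y$ along $\theta$. At $y$ we
have $d(\theta f)=-H_fv$ and $\theta g=-dg(v)$. Hence
$\tr(g\,\theta f)\equiv 2\theta g$, and
$f\,\theta g-qg\,\theta f=\Phi(-qg\,\theta f)$.

\para{2.4.~Remark.}
The correction term vanishes on $I^{(3)}$, so our isomorphisms extend
those of [DSW, Thm.~2]. It is needed already for a general quartic
surface with one node, where $q=2$. Indeed, if $\cl$ vanished on
$(IJ)_8$, then by (2.1) it would vanish on $fR_4$. The Hodge and pole
order filtrations would then satisfy $F^2=P^2$ on $H^3(U,\bC)$,
contrary to [DSW, Thm.~1].

\sect{3. Proof of Theorem 2}

\noindent
We call $Y$ {\it bad} if $(I^{(i)}/I^i)_k\ne 0$ for some $i\ge 2$ and
$k\ge k_i$. By (1.2), $I^{(i)}$ is generated in degrees $\le k_i$, so
one can then take $k=k_i$. We call $(n,d)$ {\it bad} if there is a bad
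hypersurface of degree $d$ in $\bP^n$.

\para{3.1.~Lemma.} {\it
If $Y$ is not bad, it satisfies Conjecture~$1$. If $Y$ is bad, then for
some $q$ the right-hand side of Conjecture~$1$ has strictly smaller
dimension than the left-hand side.}

\pf
Consider the natural maps
$$(I^i/I^{i-1}J)_{k_i}\to(I^{(i)}/I^{(i-1)}J)_{k_i}\qquad(i\ge 2).$$
The denominators involve $I^{i-1}$ and $I^{(i-1)}$ in degree
$k_{i-1}+1$. So all these maps are bijective if $Y$ is not bad.
If $Y$ is bad and $i$ is minimal, the map is injective and not
surjective. Now apply Theorem~1.

\para{3.2.~Proof of Theorem 2.}
A homogeneous ideal $I$ with $\dim R/I\le 1$ satisfies
$\reg I^2\le 2\,\reg I$, see [Ch], [GGP]. By (1.2), $I^2$ therefore
agrees with its saturation $I^{(2)}$ in degrees $\ge 2\rho+2$.
In the cases of the theorem we have $2\rho+2\le k_2$:
$$\begin{array}{c|ccccc}
(n,d)&(2,d)&(3,d)&(4,d)&(5,3)&(6,3)\\ \hline
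2\rho+2&2d-2&2[3d/2]-4&4d-6&6&8\\
k_2&3d-3&3d-4&4d-5&6&8
\end{array}$$
For $i\ge 3$ we have $k_i>N$ in all these cases. So
$I^{(i)}_k=(I^{(i-1)}J)_k$ for $k\ge k_i$ by (1.3), and this is
contained in $I^i$ by induction on $i$. Thus $Y$ is not bad, and
Lemma~(3.1) applies.

\sect{4. Proof of Theorem 3 for $n$ odd}

\noindent
We begin with three operations which preserve a difference between
ordinary and symbolic powers.

\para{4.1.~Lemma.} {\it
Assume $(I^{(i)}/I^i)_k\ne 0$. For each of the following triples
$(n',d',k')$, there is a nodal hypersurface of degree $d'$ in
$\bP^{n'}$ whose ideal of nodes $I'$ satisfies
$(I'^{(i)}/I'^i)_{k'}\ne 0$.

{\rm(i)} $(n+2,\ d,\ k+d-2)$.

{\rm(ii)} $(n+1,\ d,\ k+[d/2]-1)$.

{\rm(iii)} $(n,\ ad,\ ak+(n+1)(a-1))$ for any $a\ge 1$.

\noindent
In particular, if $(n,d)$ is bad, then so are $(n+2,d)$ and $(n,ad)$.}

\pf
Put $a=d-1$ in case (i) and $a=[d/2]$ in case (ii). Let
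$G=x_{n+1}^a+G_0$, where $G_0\in R_a$ vanishes at no node.
Take respectively
$$f'=\alpha f+x_{n+2}(G+x_{n+2}L),\qquad f'=\alpha f+LG^2,$$
where $\alpha$ is a general constant and $L$ is a general form of the
appropriate degree. By Bertini's theorem, the singular points lie in
the base locus $\{f=x_{n+2}=0\}$, resp. $\{f=G=0\}$. Computing $df'$
there, we see that they are given by $I$ together with $G=x_{n+2}=0$,
resp. $G=0$. At these points $\partial_{n+1}G\ne 0$ and $L\ne 0$, so
they are nodes.

The ring $\bar R=R[x_{n+1}]/(G)$ is a quotient of the new polynomial
ring, and is free over $R$ with basis $1,\dots,x_{n+1}^{a-1}$. The ring
$\bar R/I\bar R$ is Cohen--Macaulay and generically reduced, hence
reduced. So the image of $I'$ in $\bar R$ is $I\bar R$.
If $g\in I^{(i)}_k\setminus I^i$, then $gx_{n+1}^{a-1}$ lies in
$I'^{(i)}$, and its image is not in $I^i\bar R$.

In case (iii), choose general coordinates, so that the coordinate
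subspaces miss $\Sigma$ and are transversal to $Y$. Then
$f'=f(x_0^a,\dots,x_n^a)$ is nodal. As before, the ring extension is
free and $I'$ is the extension of $I$. We take the element
$g(x_0^a,\dots,x_n^a)(x_0\cdots x_n)^{a-1}$.

Finally, (i) and (iii) transform $k_i$ into the corresponding number
for $(n',d')$.

\medskip
For $n=5$ we have $k_2=4d-6$. So, by (ii), the pair $(5,d)$ is bad if
some nodal hypersurface of degree $d$ in $\bP^4$ satisfies
$$(I^{(2)}/I^2)_k\ne 0\quad\text{for some }k\ge 4d-5-[d/2].
\leqno(4.1.1)$$

\para{4.2.~Hypersurfaces attaining Varchenko's bound.}
Since $I$ is generated in degrees $\le\rho+1$, we have
$$(I^2)_{2\rho+1}=I_\rho\,I_{\rho+1}.\leqno(4.2.1)$$
By (1.1), $\dim(I/J)_\rho=\gamma_\rho-|\Sigma|$, and the inequality
$|\Sigma|\le\gamma_\rho$ is Varchenko's bound. If it is attained, then
$(I^2)_{2\rho+1}\subset IJ$. As $\rho_2\le 2\rho+1\le N$, we can apply
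(1.4)(ii) with any $h\in R_{N-2\rho-1}\setminus I$. Thus
$$|\Sigma|=\gamma_\rho\ \Longrightarrow\ (I^{(2)}/I^2)_{2\rho+1}\ne 0.$$
The inequality $2\rho+1\ge k_2$ holds for every pair not covered by
Theorem~2. For these pairs, a hypersurface attaining the bound is
therefore bad.

(i) Put $c=n+1-2m$, and consider the cubics of Segre and Kalker
(see [Ka], [Go]):
$$f=c^2\textstyle\sum_{j=0}^nx_j^3-\bigl(\sum_{j=0}^nx_j\bigr)^3.$$
The singular points have $m$ coordinates equal to $-1$ and the others
equal to $1$. They are nodes, since the Hessian is the sum of an
invertible diagonal matrix and a matrix of rank one. Their number is
$\binom{n+1}{m}=\gamma_\rho$. Hence $(n,3)$ is bad for every $n\ge 7$.

(ii) The Burkhardt quartic in $\bP^4$ has $45=\gamma_4$ nodes, see for
instance [vS]. So $(I^{(2)}/I^2)_9\ne 0$, which is (4.1.1) for $d=4$.

\para{4.3.~Van Straten's quintic.}
Let $\pi_j$ be the power sums in six variables. By [vS], the quintic
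$3\pi_5=5\pi_2\pi_3$ in $\{\pi_1=0\}=\bP^4$ is nodal with 130 nodes.
They form the $S_6$-orbits of
$$(1,1,1,-1,-1,-1),\quad(1,1,-1,-1,\beta,-\beta),\quad
(1,1,1,1,\beta-2,-\beta-2),$$
where $\beta^2=-3$. Note that $\pi_2$ vanishes at none of them.
Here $\rho=6$, $N=15$, and $\dim(I/J)_6=135-130=5$.

Put $\langle a\rangle=(1-t^a)/(1-t)$. By (1.1), in degrees $\le 9$ the
graded trace of $w\in S_6$ on $R/J$ is $\det(1-t^4w)/\det(1-tw)$, with
determinants taken on $R_1$. Multiplied by $\langle 4\rangle$, this is
the graded trace on $(\bC[x]/(x^4))^{\otimes 6}$. Let $E$ be the
irreducible representation with partition $(3,3)$, which has
dimension~5. By Schur--Weyl duality and the hook-content formula, its
multiplicities in $R/J$ in these degrees are given by
$$\frac{s_{(3,3)}(1,t,t^2,t^3)}{\langle 4\rangle}
=\frac{t^3\langle 5\rangle^2\langle 6\rangle}
{\langle 2\rangle^2\langle 3\rangle}
=t^3+2t^5+t^6+3t^7+4t^9+\cdots.$$
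So $E$ occurs once in $(R/J)_6$, and does not occur in $(R/J)_8$.
Hence $\pi_2$ annihilates $E\subset(R/J)_6$. Since $\pi_2$ vanishes at
no node, $E$ is contained in $(I/J)_6$, and so $E=(I/J)_6$.

Thus $\pi_2I_6\subset J$, and $\pi_2(I^2)_{13}\subset IJ$ by (4.2.1).
By (1.4)(ii) we get $(I^{(2)}/I^2)_{13}\ne 0$, which is (4.1.1) for
$d=5$.

\para{4.4.~Proposition.} {\it
For every $d\ge 6$, there are a nodal hypersurface of degree $d$ in
$\bP^4$ and a nonzero form $h$ of degree $d-2$ such that $hI\subset J$.}

\pf
{\it Step 1. An auxiliary ring.}
Let $e_1,e_2,z$ be the elementary symmetric polynomials in
$s_1,s_2,s_3$, and let $\eta_j$ be the complete symmetric polynomials.
Put $\eta=\eta_{d-3}$. The power sum $\pi_d(e_1,e_2,z)$ has partial
derivatives $d\eta_{d-1}$, $-d\eta_{d-2}$, $d\eta$. Let
$$A=\bC[e_1,e_2,z]/(\eta_{d-1},\eta_{d-2}).$$
This is a graded version of the fusion ring of $SU(3)$, see [Ge].
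We recall its structure. In $A[u]$ we have
$$(1-e_1u+e_2u^2-zu^3)\textstyle\sum_{j\le d-3}\eta_ju^j=1-z\eta u^d.$$
So at a point of ${\rm Spec}\,A$ other than the origin, the $s_j$ are
distinct and $s_j^d=z\eta\ne 0$. Conversely, three distinct numbers
with the same $d$-th power give a point of ${\rm Spec}\,A$.
There are $\binom{d-1}{2}$ points with $z=1$.

The ring $A/zA$ is the cohomology ring of the Grassmannian of planes in
$\bC^{d-1}$. So the complete intersection $A$ is free over $\bC[z]$,
with basis the Schur polynomials
$$\sigma_{abc}=s_{(a+b,b,0)}\qquad(a,b,c\in\bN,\ a+b+c=d-3).$$
There are $\binom{d-1}{2}$ of them, so $A$ is reduced. The numerator of
$\sigma_{abc}$ in the bialternant formula is
$\det(s_j^{a+b+2},s_j^{b+1},1)$. Multiplying its last column by
$s_j^d=z\eta$, we obtain
$$\eta\,\sigma_{abc}=z^b\sigma_{cab},\quad\text{and hence}\quad
\eta^3=z^{d-3}\quad\text{in }A.\leqno(4.4.1)$$

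{\it Step 2. A weighted hypersurface.}
Let $S=\bC[t_1,t_2,t_3,e_1,e_2]$, where $e_2$ has degree 2 and the
other variables have degree 1. Put $z=t_1t_2t_3$ and
$$\phi=t_1^d+t_2^d+t_3^d-\pi_d(e_1,e_2,z).$$
The Jacobian ideal $J_\phi$ is generated by $\eta_{d-1}$, $\eta_{d-2}$
and the $t_j^{d-1}-\eta z/t_j$. Let $I_\phi$ be its radical.
At a critical point other than the origin, the $s_j$ are distinct, and
all $s_j^d$, $t_j^d$ have the same value $\kappa\ne 0$. These points
form finitely many $\bC^*$-orbits. Near one of them, write
$t_j^d=\kappa\exp\alpha_j$ and $s_j^d=\kappa\exp\beta_j$ with
$\sum\alpha_j=\sum\beta_j$. The quadratic part of $\phi$ is
$\frac{\kappa}{2}(\sum\alpha_j^2-\sum\beta_j^2)$, which has rank 4 on
this hyperplane. So $\phi$ has a transversal node along each orbit, and
$I_\phi[1/z]=J_\phi[1/z]$.

{\it Step 3. We show that $\eta I_\phi\subset J_\phi$.}
The ring $B=S/(\eta_{d-1},\eta_{d-2})$ has the basis $t^x\sigma_{abc}$
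$(x\in\bN^3)$, whose elements we call monomials. Allowing $x\in\bZ^3$
gives a basis of $B[1/z]$. By (4.4.1), the latter basis is permuted by
the units $\lambda_j=t_j^d/z\eta$, and $\lambda_1\lambda_2\lambda_3=1$.
The ideal $J_\phi B[1/z]$ is generated by the $\lambda_j-1$.
Hence every element of $I_\phi B$ is a linear combination of
differences $M-M'$ of monomials with $M'=\lambda^\nu M$, $\nu\in\bZ^3$.
Changing $\nu$ by a multiple of $(1,1,1)$, and exchanging $M$ and $M'$
if necessary, we may assume that $\sum\nu_j$ is 0 or 1.
Write $M=t^x\sigma$.

If $\sum\nu_j=0$, then $M'=t^{x+d\nu}\sigma$. In this case $M\equiv M'$
modulo $J_\phi$, because $t_j^d-t_l^d\in J_\phi$.

If $\sum\nu_j=1$, then $\eta M'=t^{x+d\nu}\sigma/z$ lies in $B$, so all
entries of $x+d\nu$ are positive. Choose $j$ with $\nu_j\ge 1$. Then
$M''=t^{x+d\nu}\sigma/t_j^d$ is a monomial divisible by $z/t_j$, and
$M\equiv M''$ by the previous case. Therefore
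$$\eta M\equiv(t_jM''/z)\,(\eta z/t_j)\equiv(t_jM''/z)\,t_j^{d-1}
=\eta M'\pmod{J_\phi}.$$

{\it Step 4. Passage to $\bP^4$.}
Let $R=\bC[t_1,t_2,t_3,e_1,v]$. Define $f\in R$ by substituting
$e_2=v^2+Q(t_1,t_2,t_3,e_1)$ in $\phi$, where $Q$ is a general quadratic
form. By Bertini's theorem, outside the origin the branch divisor
$\{e_2=Q\}$ misses the critical points of $\phi$ and is transversal to
$\{\phi=0\}$. So $f$ is nodal. Since $R$ is free over $S$, we have
$I=I_\phi R$ as in (4.1). The chain rule gives $vJ_\phi\subset J$.
So we can take $h=v\eta$.

\para{4.5.~Proof of Theorem 3 for $n$ odd.}
The form $h$ in (4.4) is not in $J$, since its degree is less than
$d-1$. So (1.4)(ii) gives $(I^{(2)}/I^2)_{4d-8}\ne 0$, which implies
(4.1.1) for $d\ge 6$. Together with (4.2)(ii) and (4.3), this shows
that $(5,d)$ is bad for all $d\ge 4$. The pair $(7,3)$ is bad by
(4.2)(i). We conclude by Lemmas~(4.1) and (3.1).

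\sect{5. Proof of Theorem 3 for $n$ even}

\noindent
The examples of this section use the third power of $I$.

\para{5.1.~Chebyshev hypersurfaces.}
Let $n=2m$ and $D=d-2$. The Chebyshev polynomials are defined by
$T_d(\cos\theta)=\cos d\theta$ and
$V_a(\cos\theta)=\sin(a+1)\theta/\sin\theta$. Following Chmutov
(see [AGV]), put
$$f=x_0^d\textstyle\sum_{j=1}^n(-1)^jT_d(x_j/x_0).$$
The equations $f_1=\dots=f_n=0$ define the reduced set $\Gamma$ of
points with $x_0=1$ and $x_j=\cos(l_j\pi/d)$, $0<l_j<d$. On $\Gamma$
the functions $\ep_j=(-1)^jT_d(x_j)$ take the values $\pm1$.
Put $s=\sum_j\ep_j$. Then $Y$ is nodal, and $\Sigma$ is the zero set of
$s$ in $\Gamma$.

Let $A$ now denote the ring of functions on $\Gamma$. It has the basis
$V_b=\prod_jV_{b_j}(x_j)$ with $0\le b_j\le D$. Let $A_{\le k}$ be the
span of the $V_b$ with $|b|=\sum b_j\le k$. Restriction to $\Gamma$
identifies $(R/(f_1,\dots,f_n))_k$ with $A_{\le k}$, and sends $f_0/d$
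to $s$. So for $u\in R_k$ we have
$$u\in I\iff u|_\Gamma\in sA,\qquad
u\in J\iff u|_\Gamma\in sA_{\le k-D-1}.\leqno(5.1.1)$$
Moreover,
$$T_d(x_j)V_a(x_j)=-V_{D-a}(x_j)\quad\text{on }\Gamma.\leqno(5.1.2)$$
Let $C=\bC[\ep_1,\dots,\ep_n]/(\ep_j^2-1)\subset A$. By (5.1.2), $A$ is
the direct sum of the modules $CV_b$ with all $b_j\le D/2$, and this
decomposition is compatible with the subspaces $A_{\le k}$.

\para{5.2.~Lemma.} {\it
Modulo $(f_1,\dots,f_n)$, the space $I_k$ is spanned by forms $u$,
called elementary, of the following kind. There are $b\in\bN^n$ with
all $b_j\le D/2$ and $t\in[1,m]$, and, after renumbering so that
$b_1\le\dots\le b_n$, a partition $[1,2t-1]=H\sqcup K$ with $|H|=t$,
such that the following hold with $c=b_{2t}$.

{\rm(a)} $u|_\Gamma\in CV_b$.

{\rm(b)} $k\ge\sum_{j\in H}(D-b_j)+\sum_{j\notin H}b_j
\ge tD+(n+1-3t)c$.

{\rm(c)} $x_0^{2tc+1}u\in J$.

{\rm(d)} If $t=m$, then $b_j<D/2$ for some $j\in H$.}

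\pf
It is enough to span $sCV_b\cap A_{\le k}$ for each $b$. Give $\ep_j$
the weight $w_j=D-2b_j$. For $g\in C$, let $\wt g$ be the largest
weight of a squarefree monomial occurring in $g$. By (5.1.2), we have
$gV_b\in A_{\le|b|+\wt g}$. If $w_j=0$, then $\ep_j$ acts on $V_b$ by a
sign, and these relations generate the annihilator of $V_b$ in $C$.
So $CV_b\cong eC$ for an idempotent $e$ of weight zero. It follows that
every element of $sCV_b\cap A_{\le k}$ is $gV_b$ with $g\in sC$ and
$|b|+\wt g\le k$.

We use a Gr\"obner basis due to Heged\H{u}s and R\'onyai [HR], and
include the short verification. Order the monomials by weight, then by
degree, then lexicographically with $\ep_1>\dots>\ep_n$.
For $t,H,K$ as in the statement, put
$$\chi_t(x)=\textstyle\prod_{l=0}^{t-1}(x-t+1+2l),\qquad
s_K=\sum_{j\in K}\ep_j,\qquad u_H=\chi_t(s-s_K).$$
Since $|K|=t-1$, we have $\chi_t(-s_K)=0$ in $C$. Hence $u_H=sv_H$,
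where $v_H$ has degree $\le t-1$ in the $\ep_j$. In particular,
$\wt v_H\le(t-1)D$. The leading squarefree monomial of $u_H$ is
$\ep_H=\prod_{j\in H}\ep_j$. A squarefree monomial $\ep_E$ is divisible
by no $\ep_H$ if and only if $|E\cap[1,2t-1]|<t$ for all $t\le m$.
By the ballot theorem there are $\binom{2m}{m}=\dim C/sC$ such sets $E$.
So the squarefree forms of the $u_H$, together with the $\ep_j^2-1$,
are a Gr\"obner basis of $(s,\ep_1^2-1,\dots,\ep_n^2-1)$.

Division now gives $g=\sum_Hg_Hu_H$ with $\wt g_H+\wt\ep_H\le k-|b|$.
Let $u\in I_k$ lift a nonzero term $g_Hu_HV_b$. Then (a) is clear, and
(b) follows from $k\ge|b|+\wt\ep_H$. Since $\wt\ep_H\ge t(D-2c)$, we
have $g_Hv_HV_b\in A_{\le k-D+2tc}$. So (c) follows from (5.1.1).

Suppose that (d) fails. Then $w_j=0$ for the $m+1$ indices $j\notin K$.
The corresponding $\ep_j$ act on $V_b$ by signs. These signs are not all
equal, because each sign occurs only $m$ times in the definition of $f$.
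So $s-s_K$ acts on $V_b$ by a root of $\chi_m$, and $u_HV_b=0$,
a contradiction.

\para{5.3.~The case $n=8$.}
Assume $d=5$ or $d\ge 7$. We have $k_3=7D+5$ and $N-k_3=2D-5$.
We claim that $h=x_0^{2D-5}$ satisfies $hI_k\subset J$ for
$k\le(7D+5)/3$.

Let $u\in I_k$ be elementary. If $t=4$, then (b) gives
$k\ge 4D-b_{j_1}-b_{j_2}-b_{j_3}$, where $j_1,j_2,j_3$ are the three
smallest elements of $H$. So $k\ge(5D+3)/2$ for $D$ odd, and
$k\ge 5D/2+1$ for $D$ even by (d). If $t=3$, then $k\ge 3D$.
All these bounds exceed $(7D+5)/3$, so $t\le 2$. By (b), we have
$c\le(D+5)/9$ if $t=2$, and $c\le(4D+5)/18$ if $t=1$. As $c$ is an
integer, and $D=3$ or $D\ge 5$, we get $2tc+1\le 2D-5$ in both cases.
The claim follows from (c).

Hence $h(I^3)_{k_3}\subset IJ$. Since $h\notin I$, the hypersurface $Y$
is bad by (1.4)(ii).

\para{5.4.~The case $n=6$.}
Assume $d\ge 29$, so $D\ge 27$. We have $k_3=6D+5$ and $N-k_3=D-5$.
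Let $h'$ be the form of degree 7 which homogenizes $(1-x_1^2)V_5(x_1)$,
and put $h=x_0^{D-12}h'$. Then $h\notin J$ for degree reasons.
To prove that $Y$ is bad, it is enough to show that $g=huu'u''$ lies in
$IJ$ whenever $u,u',u''$ are elementary, with degrees satisfying
$k+k'+k''=6D+5$.

Consider an elementary form $u$ of degree $k\le 2D+3$ with $t\le 2$.
By (b), we have $c\le[(D+3)/4]$ if $t=1$, and $c\le 3$ if $t=2$.
In both cases $2tc+1\le D-12$, so $hu\in J$.

Consider next an elementary form of degree $k$ with $t=3$, and let
$j_1,j_2$ be the two smallest elements of $H$. By (b),
$$k-2D\ge\textstyle\sum_{j\in K}b_j+(D/2-b_{j_1})+(D/2-b_{j_2}).$$
By (d), the sum of the last two terms is a positive integer. So
$k\ge 2D+1$. Moreover, $b_j+1\le k-2D$ for $j\in K$, and
$0\le d/2-(b_j+1)\le k-2D$ for $j\notin K$. Thus
$${\rm dist}\bigl(b_j+1,\tfrac d2\bZ\bigr)\le k-2D\quad
\text{for every }j.\leqno(5.4.1)$$

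If one of $u,u',u''$ has degree $\le 2D$, it has $t\le 2$, and
$g\in IJ$. Otherwise all three degrees are $\le 2D+3$. So we may assume
that all three factors have $t=3$. Let $b,b',b''$ be their
multi-indices, in the original numbering of the variables.

Let $\varphi\in A$ be equal to $g/s$ outside $\Sigma$, and to zero on
$\Sigma$. Then $\varphi\in C\,h'V_bV_{b'}V_{b''}$. We claim that
$\varphi\in A_{\le 6D-1}$, i.e.\ that its coefficient of
$V_{(D,\dots,D)}$ is zero. By (5.1.2), it is enough to check that the
function $h'V_{b_1}V_{b'_1}V_{b''_1}$ of $x_1$ has zero coefficients of
$V_0$ and $V_D$. Put $\theta_l=l\pi/d$ and $\nu=b_1+1$, and define
$\nu',\nu''$ likewise. By the orthogonality of the discrete sine
functions, these two coefficients are proportional to
$$\textstyle\sum_{l\bmod 2d}\,(\pm1)^l\sin 6\theta_l\,\sin\nu\theta_l\,
\sin\nu'\theta_l\,\sin\nu''\theta_l.$$
The sums vanish unless $6\pm\nu\pm\nu'\pm\nu''\in d\bZ$ for some choice
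of signs. By (5.4.1), $\pm\nu\pm\nu'\pm\nu''$ is within distance 5 of
$\frac d2\bZ$. So $6\pm\nu\pm\nu'\pm\nu''$ is congruent modulo $d/2$ to
a number in $[1,11]$. Since $d/2>11$, the claim follows.

Therefore $\varphi$ lifts to a form $g'\in I_{6D-1}$, and
$g-f_0g'/d=\sum_{j\ge 1}a_jf_j$ for some forms $a_j$. The left-hand
side lies in $I^{(2)}$, and $f_1,\dots,f_n$ are local coordinates at
each node. So $a_j\in I$, and $g\in IJ$.

\para{5.5.~A quartic in $\bP^{10}$.}
Consider Goryunov's quartic [Go]
$$f=7\textstyle\sum_{j=0}^{10}x_j^4-\bigl(\sum_{j=0}^{10}x_j^2\bigr)^2.$$
With $y_j=x_j^2$ and $\tau=\frac17\sum_jy_j$, we have
$f_j=28x_j(y_j-\tau)$. The singular points have seven coordinates
$\pm1$ and four coordinates $0$. They are nodes for the same reason as
in (4.2)(i).

We show that $I_k=J_k$ for $k\le 7$. Both ideals are stable under sign
changes of the variables. So it is enough to treat $u=x_S\,g(y)\in I$,
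where $x_S=\prod_{j\in S}x_j$, the form $g$ has degree $l$, and
$c:=7-|S|\ge 2l$. After multiplication by $x_S$, the following
relations hold modulo $J$:
$$y_j=\tau\ \ (j\in S),\qquad y_j^2=\tau y_j,\qquad
(c-|E|)\,\tau y_E=\textstyle\sum_{j\notin S\cup E}\,y_jy_E.$$
Here $E$ is disjoint from $S$, and $y_E=\prod_{j\in E}y_j$. We may thus
assume that $g$ is a linear combination of the $y_E$ with $|E|=l$.
The complement of $S$ has $c+4$ elements, and $g$ vanishes on the
characteristic vectors of all its subsets with $c$ elements. Since
$l\le\min(c,4)$, the $y_E$ are linearly independent on these vectors,
by Gottlieb's theorem that inclusion matrices have full rank [Got].
So $g=0$.

Here $k_3=21$ and $N=22$. We have shown that $(I^3)_{21}\subset IJ$.
So $Y$ is bad, by (1.4)(ii) with $h=x_0$.

\para{5.6.~Proof of Theorem 3 for $n$ even.}
The pair $(6,d)$ is bad for $d\ge 29$ by (5.4). The pair $(8,d)$ is bad
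for $d=3$ by (4.2)(i), hence for $d=6$ by (4.1), and for all other
$d\ge 5$ by (5.3). The pair $(10,4)$ is bad by (5.5). Lemmas~(4.1) and
(3.1) now complete the proof of Theorem~3. Corollary~1 follows from
Theorems~2 and 3.

\end{document}
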